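\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thdef}[theorem]{Theorem and definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\K}{\mathbf K}
\newcommand{\gL}{\mathbf L}
\newcommand{\F}{\mathcal F}
\newcommand{\pr}{\preccurlyeq}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cadre}[1]{\begin{center}\fbox{\parbox{0.9\textwidth}{#1}}\end{center}}

\title{Divisor theories and their integral extensions\\ (short constructive proofs)}
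\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short constructive proofs that a domain has a divisor theory exactly when it is a PvMD, that this theory is unique, that it extends to integral closures, and that the Krull property survives any finite extension of the fraction field. No Krull valuations, norms or Kronecker's theorem are needed: Horner's scheme provides the inverses, and Cramer's rule provides the finiteness.

\medskip\centerline{\bf R\'esum\'e}\smallskip

Existence, unicit\'e et prolongement aux cl\^otures int\'egrales d'une th\'eorie des diviseurs re\c coivent ici des preuves courtes et constructives. Le sch\'ema de Horner fournit les inverses, et la r\`egle de Cramer suffit pour le cas des anneaux de Krull.
\end{abstract}

\section*{Introduction}

This note simplifies the central proofs of the constructive theory of divisors in \cite[Coquand and Lombardi, 2016]{CL}.

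The basic theorem of that article, Theorem~1.5, says which domains have a divisor theory, and that the theory is unique. The problem that motivates the article comes from \cite[Edwards, 1990]{Edw}: to construct the divisors of an integral closure, now without being able to factor anything. It is solved there by Theorems~3.12 and~4.17. We prove these three theorems with their original hypotheses and conclusions, in Bishop's constructive mathematics, and without using any result of~\cite{CL}.

In classical mathematics the statements are old. The first belongs to the theory of ideal systems \cite{Pru,Lor,Jaf,Aub,Luc}; see also \cite[Corollary~2.13]{AAFZ} and, for a constructive account of ideal systems,~\cite{CLN}. The second goes back to \cite[Pr\"ufer, 1932]{Pru} and \cite[Krull, 1936]{Kru}, and is treated by semistar operations in~\cite{FJS}. The third is usually proved by extending discrete valuations \cite[Chapter~VII, \S1]{Bou}. Kronecker's approach is developed in \cite{Edw,Luc2}, and the proof in~\cite{CL} follows it by taking norms of polynomials.

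\medskip
The note is arranged as follows.

In Section~\ref{s1} we prove the basic theorem (Theorem~\ref{base}). One formula defines the group of divisors. Read inside an arbitrary divisor theory, the same formula gives necessity and uniqueness together.

In Section~\ref{s2} we pass to an integral closure (Theorem~\ref{ext}). An inverse of $\{1,x\}$ is read off from any equation for~$x$.

In Section~\ref{s3} we treat Krull rings (Theorem~\ref{krull}). A single inequality between determinants replaces the construction of the norm of a divisor.

The Conclusion compares the proofs and says which ingredients are borrowed.

\medskip
A word on terminology. We say \emph{ring with divisors} for the \emph{anneaux \`a diviseurs} of~\cite{CL}; these are the Pr\"ufer $v$-multiplication domains (PvMDs). In a \emph{domain} each element is zero or regular, and in a \emph{discrete field} each element is zero or invertible. ``Nonzero'' means regular.\footnote{As in \cite{CL}, the zero ring is allowed in Sections~\ref{s1} and~\ref{s2}. If a computation produces $1=0$, all the rings are zero and the conclusions are trivial.} An \emph{$\ell$-group} is an abelian ordered group with binary meets; addition then distributes over meets. It is \emph{discrete} if its order is decidable.

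\section{Rings with divisors}\label{s1}

\cadre{Throughout, $\A$ is a domain with fraction field $\K$, and $\A^*$, $\K^*$ are their sets of nonzero elements.}

\subsection*{Strong gcds and divisor theories}

A \emph{family} is a subset $\{x_1,\dots,x_n\}$ of $\K^*$ with $n\ge1$. Families form a commutative monoid $\F$ for the product $XY=\{xy\mid x\in X,\ y\in Y\}$. In $\K^*$, we say that $t$ \emph{divides} $x$ if $x/t\in\A$.

\begin{definition}
An element $g$ is a \emph{strong gcd} of $X$ if the common divisors of $X$ in $\K^*$ are exactly the divisors of~$g$. The domain $\A$ is a \emph{ring with divisors} if for every family $X\subseteq\A^*$ there is a family $Y\subseteq\A^*$ such that $XY$ has a strong gcd in~$\A^*$.
\end{definition}

Multiplying $X$ and $Y$ by scalars, we can restate this condition: for every $X\in\F$ there is $Y\in\F$ such that $1$ is a strong gcd of~$XY$.

\begin{definition}
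A \emph{divisor theory} for $\A$ is a group morphism $v$ from $\K^*$ to an $\ell$-group $G$ with the following properties.
\begin{itemize}
\item[(D1)] $v(x)\ge0$ if and only if $x\in\A$.
\item[(D2)] Every element of $G$ has the form $v(X):=\bigwedge_{x\in X}v(x)$ for some $X\in\F$.
\end{itemize}
\end{definition}

\begin{remark}
This is the second \emph{projet divisoriel} of~\cite{CL}. The first asks for a monoid morphism $v:\A^*\to G^+$ such that $v(a)\le v(b)\Leftrightarrow a\mid b$, and such that each element of $G^+$ is a $v(X)$ with $X\subseteq\A^*$. A divisor theory restricts to such a map. Conversely, such a map extends uniquely to $\K^*$, and (D1) holds. For (D2), given $\gamma\in G$, take $a\in\A^*$ with $v(a)\ge(-\gamma)\vee0$; then $\gamma+v(a)$ is some $v(X)$, and $\gamma=v(a^{-1}X)$.
\end{remark}

\subsection*{The basic theorem}

\begin{thdef}\label{base}
A domain $\A$ has a divisor theory if and only if it is a ring with divisors. The theory is then unique up to a unique isomorphism, and its group is denoted by $\Div\A$.
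\end{thdef}

\begin{proof}
For any domain $\A$, define a preorder on $\F$ by
\[
X\pr Y\quad\Longleftrightarrow\quad \forall Z\in\F\ \ (XZ\subseteq\A\ \Rightarrow\ YZ\subseteq\A).\tag{$*$}
\]
It is compatible with multiplication by a family $W$: replace $Z$ by~$WZ$. The union $X\cup Y$ is a meet of $X$ and $Y$, because $(X\cup Y)Z=XZ\cup YZ$. Also $\{1\}\pr X$ if and only if $X\subseteq\A$: take $Z=\{1\}$ in one direction, and use $\A\A\subseteq\A$ in the other.

Let $\Div\A$ be the ordered monoid obtained by identifying equivalent families. It is enough to test $(*)$ on singletons $Z=\{1/t\}$, so two families are equivalent exactly when they have the same common divisors. Thus \emph{$\A$ is a ring with divisors if and only if $\Div\A$ is a group.}

\smallskip\noindent\emph{Existence.} If $\Div\A$ is a group, it is an $\ell$-group. We have just checked (D1) and (D2) for the map sending $x$ to the class of~$\{x\}$.

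\smallskip\noindent\emph{Necessity and uniqueness.} Let $v:\K^*\to G$ be any divisor theory. Then $v:\F\to G$ is a surjective monoid morphism, and $X\subseteq\A$ means $v(X)\ge0$. So the right side of $(*)$ reads
\[
\forall\gamma\in G\ \ \bigl(v(X)+\gamma\ge0\ \Rightarrow\ v(Y)+\gamma\ge0\bigr),
\]
that is, $v(X)\le v(Y)$. Hence $v$ induces an isomorphism of ordered monoids $\Div\A\to G$, and $\Div\A$ is a group. No other isomorphism sends each $\{x\}$ to $v(x)$, since isomorphisms preserve meets.
\end{proof}

\section{Stability under integral extensions}\label{s2}

\cadre{From now on $\A$ is a ring with divisors, $v$ is its divisor theory, $\gL\supseteq\K$ is a discrete field, and $\B$ is the integral closure of $\A$ in~$\gL$. Zeros are discarded when we form a family.}

We use two textbook facts on integrality. The set $\B$ is a ring. If $b\in\gL$ satisfies $bM\subseteq M$ for a finitely generated $\A$-module $M\subseteq\gL$ containing~$1$, then $b\in\B$.

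Each $b\in\B^*$ divides in $\B$ an element of $\A^*$, namely the lowest nonzero coefficient of an integral equation for~$b$. So every element of $\Frac\B$ is a quotient $b/a$ with $b\in\B$ and $a\in\A^*$, and is algebraic over~$\K$.

\begin{fact}\label{easy}\leavevmode
\begin{enumerate}
\item Over any domain, if $Y$ lies in the module spanned by $X$, then $X\pr Y$.
\item In an $\ell$-group, if $\bigwedge_{i=1}^n\varepsilon_i=0$, then $\bigwedge_{i=1}^n m\varepsilon_i=0$ for every $m\ge1$.
\end{enumerate}
\end{fact}

\begin{proof}
Item 1 is immediate from~$(*)$. For item 2, the element $0=nm\bigwedge_i\varepsilon_i$ is the meet of all sums of $nm$ terms taken among the $\varepsilon_i\ge0$. Each such sum contains some $\varepsilon_i$ at least $m$ times.
\end{proof}

\subsection*{Strong gcds remain strong}

For a nonzero $f\in\K[T]$, let $v(f)$ be the value of $v$ on its family of coefficients. Thus $f\in\A[T]$ means $v(f)\ge0$.

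\begin{lemma}[Gauss]\label{gauss}
For nonzero $f,g\in\K[T]$ we have $v(fg)=v(f)+v(g)$. In particular, if $p$ and $h$ are monic and $p$ divides $h$, then $v(p)\ge v(h)$.
\end{lemma}

\begin{proof}
We use induction on the total number of terms. The result is clear if $f$ or $g$ is a monomial. Otherwise let $aT^n$ and $bT^m$ be the leading terms, and put
\[
\delta=v(fg)-v(f)-v(g),\qquad \alpha=v(a)-v(f),\qquad \beta=v(b)-v(g).
\]
These are $\ge0$ by Fact~\ref{easy}, and $\delta\le\alpha+\beta$ because $ab$ is a coefficient of~$fg$. Let $f_1=f-aT^n$. As $f_1g=fg-aT^ng$, the induction hypothesis gives
\[
v(f_1)+v(g)\ \ge\ v(fg)\wedge\bigl(v(a)+v(g)\bigr)\ =\ v(f)+v(g)+(\delta\wedge\alpha).
\]
Hence $v(f)=v(f_1)\wedge v(a)\ge v(f)+(\delta\wedge\alpha)$, so $\delta\wedge\alpha=0$. Likewise $\delta\wedge\beta=0$. Adding,
\[
0=2\delta\wedge(\delta+\alpha)\wedge(\delta+\beta)\wedge(\alpha+\beta)\ge\delta .
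\]
The last assertion follows from $v(h/p)\le v(1)=0$.
\end{proof}

\begin{lemma}\label{persist}
We have $\B\cap\K=\A$. If $S\in\F$ and $v(S)=0$, then $1$ is a strong gcd of $S$ for the ring~$\B$.
\end{lemma}

\begin{proof}
If $z\in\B\cap\K$, then $T-z$ divides a monic polynomial of $\A[T]$, so $z\in\A$ by Lemma~\ref{gauss}.

For the second assertion, note that $S\subseteq\A$. Let $z\in\gL$ with $zS\subseteq\B$; we must show that $z\in\B$. For $s\in S$ choose a monic $h_s\in\A[T]$ vanishing at $sz$, all of the same degree~$m$. Let $p$ be the monic gcd in $\K[T]$ of the monic polynomials $s^{-m}h_s(sT)$. B\'ezout's identity gives $p(z)=0$. Lemma~\ref{gauss} gives $-v(p)\le m\,v(s)$ for every~$s$. By Fact~\ref{easy}, $-v(p)\le0$, so $p\in\A[T]$.
\end{proof}

\subsection*{Inverses by Horner's scheme}

Let $x\in\gL^*$ be a root of $f=\sum_{i=0}^n a_iT^i$, with $a_n$ nonzero. The \emph{Horner coefficients} $b_k=\sum_{i\ge k}a_ix^{i-k}$ satisfy
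\[
b_0=b_{n+1}=0,\qquad a_k=b_k-x\,b_{k+1}\quad(0\le k\le n).\tag{H}
\]

\begin{lemma}\label{horner}
If $f\in\A[T]$, then all the $b_k$ are in~$\B$.
\end{lemma}

\begin{proof}
Let $M=\A+\A x+\dots+\A x^{n-1}$ and $1\le k\le n$. The definition of $b_k$ shows that $x^jb_k\in M$ for $0\le j<k$. The equality $b_k=-\sum_{i<k}a_ix^{i-k}$ shows it for $k\le j<n$. Thus $b_kM\subseteq M$.
\end{proof}

\begin{theorem}\label{ext}\leavevmode
\begin{enumerate}
\item The ring $\B$ is a ring with divisors. We write $w$ for its divisor theory.
\item There is a unique morphism of $\ell$-groups $\Div\A\to\Div\B$ sending $v(a)$ to $w(a)$ for all $a\in\A^*$. It is injective, and we regard it as an inclusion.
\item Let $x\in\B^*$ be a root of a monic polynomial $\sum a_iT^i\in\A[T]$ of degree $d$, and let $D=\operatorname{lcm}(1,\dots,d)$. With indices running over the nonzero coefficients,
\[
\bigwedge_{i<j}\bigl|D\,w(x)-\gamma_{ij}\bigr|=0,\qquad\text{where }\ \gamma_{ij}=\tfrac{D}{j-i}\bigl(v(a_i)-v(a_j)\bigr)\in\Div\A .
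\]
\item If $\gL$ has a basis over $\K$ and $\Div\A$ is discrete, then $\Div\B$ is discrete.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} We show that the monoid $\Div\B$ is a group. First consider a family $\{1,x\}$ in $\Frac\B$. Take a nonzero $f\in\K[T]$ with $f(x)=0$, and $Y\in\F$ with $v(Y)=-v(f)$. With the notation above, let $W$ be the family of the $yb_k$ and $S$ the family of the $ya_k$, for $y\in Y$ and $0\le k\le n$. Then $v(S)=0$.

Each $yf$ is in $\A[T]$, so $W\subseteq\B$ by Lemma~\ref{horner}. By (H), we also have $xW\subseteq\B$, and $S$ lies in the span of $\{1,x\}W$. So, for the preorder of~$\B$,
\[
\{1\}\ \pr\ \{1,x\}W\ \pr\ S\ \pr\ \{1\},
\]
the last step being Lemma~\ref{persist}. Thus $W$ is an inverse of $\{1,x\}$.

By scaling, every family with at most two terms is invertible. Write a longer family as $X\cup Y\cup Z$, where $Y$ and $Z$ are its last two terms. Expanding both sides gives Dedekind's identity
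\[
(X\cup Y\cup Z)(XY\cup YZ\cup ZX)=(X\cup Y)(Y\cup Z)(Z\cup X).
\]
The factors on the right are invertible by induction on the length, hence so is $X\cup Y\cup Z$.

\smallskip\noindent\emph{2.} Let $X,Y\in\F$, and choose $X'$ with $v(XX')=0$. By Lemma~\ref{persist}, $w(XX')=0$ and
\[
v(X)\le v(Y)\iff X'Y\subseteq\A\iff X'Y\subseteq\B\iff w(X)\le w(Y).
\]
So $v(X)\mapsto w(X)$ is well defined and injective. It preserves sums and meets, which come from products and unions of families. Uniqueness follows from~(D2).

\smallskip\noindent\emph{3.} Put $\alpha_i=w(a_ix^i)-\bigwedge_kw(a_kx^k)\ge0$. Each $a_ix^i$ is minus the sum of the other terms, so $\bigwedge_{j\ne i}\alpha_j=0$ for each~$i$. Hence $\bigwedge_{i<j}(\alpha_i+\alpha_j)=\bigwedge_i\alpha_i=0$. Now $D\,w(x)-\gamma_{ij}=\frac D{j-i}(\alpha_j-\alpha_i)$ has absolute value at most $D(\alpha_i+\alpha_j)$, and Fact~\ref{easy} applies.

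\smallskip\noindent\emph{4.} The inequality $w(X)\le w(Y)$ means $X'Y\subseteq\B$, where $X'$ is an inverse of~$X$. So it suffices to decide whether a given $z\in\Frac\B$ is in~$\B$. As $z$ is algebraic, Gaussian elimination on the coordinates of $1,z,z^2,\dots$ finds its minimal polynomial~$p$. By Lemma~\ref{gauss}, $z\in\B$ if and only if $v(p)\ge0$, which is decidable.
\end{proof}

\begin{example}
Let $\A=\mathbb Z$ and $\theta=\sqrt{-5}$. The element $x=(1+\theta)/2$ is a root of $2T^2-2T+3$. Taking $Y=\{1\}$ we get $W=\{2,\theta-1\}$, and $\{1,x\}W=\{2,\,\theta-1,\,\theta+1,\,-3\}$.
\end{example}

\section{Krull rings}\label{s3}

\begin{definition}
An integer $n\ge1$ is a \emph{bound} for a divisor $\alpha\ge0$ if every decomposition $\alpha=\alpha_1+\dots+\alpha_n$ with all $\alpha_k\ge0$ has a zero term. A \emph{Krull ring} is a nontrivial ring with divisors whose divisor group is discrete and whose divisors $\ge0$ all have a bound.
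\end{definition}

This is the definition of~\cite{CL}. In classical mathematics it agrees with the usual one.

\cadre{In this section $\gL$ has a finite basis over $\K$, with $r$ elements. Separability is not assumed.}

Every element of $\gL$ is now algebraic over $\K$, so its product with a suitable element of $\A^*$ is in~$\B$. Thus $\gL=\Frac\B$, and we can fix a basis $E\subseteq\B$. Determinants of $r$-tuples in $\gL$ are taken with respect to~$E$.

\subsection*{An inequality from Cramer's rule}

Call a family $M\subseteq\gL^*$ \emph{full} if it contains a basis. Let $\Delta(M)\subseteq\K^*$ be the family of nonzero determinants of $r$-tuples from $M$, and put
\[
\vol(M)=v\bigl(\Delta(M)\bigr)\in\Div\A .
\]
For $a\in\A^*$ we have $\vol(aM)=\vol(M)+r\,v(a)$.

\begin{lemma}\label{cramer}
If $M$ and $N$ are full and $N$ lies in the $\A$-span of $M$, then
\[
w(N)-w(M)\ \le\ \vol(N)-\vol(M).
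\]
\end{lemma}

\begin{proof}
For $m\in M$ and a basis $e_1,\dots,e_r$ taken from $N$, Cramer's rule says
\[
\det(e_1,\dots,e_r)\,m=\sum_{i=1}^r\det(e_1,\dots,e_{i-1},m,e_{i+1},\dots,e_r)\,e_i .
\]
By multilinearity, the determinants on the right lie in the $\A$-span of $\Delta(M)$. So $\Delta(N)M$ lies in the span of $\Delta(M)N$. Applying $w$ gives $\vol(N)+w(M)\ge\vol(M)+w(N)$.
\end{proof}

\subsection*{Stability under finite extensions}

\begin{theorem}\label{krull}
If $\A$ is a Krull ring, so is~$\B$. More precisely, each $\beta\ge0$ in $\Div\B$ satisfies $\beta\le v(a)$ for some $a\in\A^*$, and any bound for $r\,v(a)$ in $\Div\A$ is a bound for $\beta$ in $\Div\B$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ext}, $\B$ is a ring with divisors and $\Div\B$ is discrete. The element $a$ exists because $\beta\le w(b)$ for some $b\in\B^*$, and $b$ divides an element of~$\A^*$.

Let $n$ be a bound for $r\,v(a)$, and let $\beta=\beta_1+\dots+\beta_n$ with all $\beta_k\ge0$. We must find a zero term. Increasing $\beta_n$, we may assume that the sum is~$v(a)$. For $1\le k<n$ choose a family $X_k\subseteq\B^*$ with $w(X_k)=\beta_1+\dots+\beta_k$, and set
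\[
M_0=\{1\}\cup E\cup X_1\cup\dots\cup X_{n-1},\qquad
M_k=aM_0\cup X_k\cup\dots\cup X_{n-1}\quad(1\le k\le n).
\]
In particular $M_n=aM_0$. These families are full, each lies in the $\A$-span of the preceding one, and $w(M_k)=\beta_1+\dots+\beta_k$ for $0\le k\le n$. By Lemma~\ref{cramer}, the elements $\delta_k=\vol(M_k)-\vol(M_{k-1})$ of $\Div\A$ satisfy
\[
0\le\beta_k\le\delta_k,\qquad \delta_1+\dots+\delta_n=\vol(aM_0)-\vol(M_0)=r\,v(a).
\]
So some $\delta_k$ is zero, and then $\beta_k=0$.
\end{proof}

\section*{Conclusion}

The group in Theorem~\ref{base} is the classical one, as uniqueness requires: the equivalence defined by $(*)$ is the quasi-equality of van der Waerden and Artin. Testing against all multipliers $Z$ is a familiar device for semigroups (syntactic orders, and Dubreil-Jacotin's study of ordered group images; see~\cite{Fuc}). The gain here is one of economy. Compatibility with products is built into the definition, no closure operation or group completion is needed, and one computation proves both necessity and uniqueness. In~\cite{CL} these are two separate arguments, and the verifications for existence are left to the reader.

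For Theorem~\ref{ext}, the proof in~\cite{CL} uses Kronecker's theorem on the coefficients of a product, norms and adjugates over an auxiliary free algebra, and the principle of reduction to totally ordered groups. None of these is used above. The tools that replace them are known individually. The induction in Lemma~\ref{gauss} adapts the usual one for gcd domains (compare \cite[Chapter~IV]{MRR}). Lemma~\ref{horner} goes back to Dedekind; it underlies the ring attached to a binary form~\cite{BM}, and it is used for Pr\"ufer rings in \cite[Chapter~XII]{LQ}. From~\cite{CL} we have kept the gcd of polynomials in Lemma~\ref{persist} and the use of Dedekind's identity (their Lemmas~3.9 and~1.6).

The largest saving is in Theorem~\ref{krull}. The valuation-theoretic proof has to show that a discrete valuation has only finitely many extensions, that they are discrete, and that these extensions cut out~$\B$. The proof in~\cite{CL} needs the integral closure of $\A[T]$ and a five-step construction of the norm of a divisor (their Theorem~4.16, which we neither use nor reprove). Lemma~\ref{cramer} takes the place of either. The difference $\vol(N)-\vol(M)$ is a form of the module index~\cite{Fro}, and placing a chain between $M_0$ and $aM_0$ recalls the proof of the Krull--Akizuki theorem. We know of no earlier proof that bounds the divisors of $\B$ by this index through Cramer's rule.

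\end{document}
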